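\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[text={16.5cm,23.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\title{Decomposing exactly $k$-Sperner hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{exactly $k$-Sperner} if any two of its hyperedges $e,f$ satisfy $\min\{|e\setminus f|,|f\setminus e|\}=k$. For $k=1$, Boros, Gurvich, and Milani\v c showed that such hypergraphs are built recursively by gluing. We extend their theorem to every $k$. When the hyperedges are listed by size, each vertex passes from being present to being absent at most $2k-1$ times. If no vertex does so twice, which is automatic for $k=1$, then the hypergraph is a superposition of a chain and $k$ iterated gluings. The bound $2k-1$ is attained for every $k$, and no bound exists once two values of the minimum are allowed. We also show that, for each fixed $k$, the largest exactly $k$-Sperner hypergraph on $n$ vertices has $n-O_k(1)$ hyperedges, so an upper bound of Nagy and Patk\'os is sharp up to an additive constant. Further applications are a sharp lower bound on the size and a linear-time recognition algorithm for fixed $k$.
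\end{abstract}

\section{Introduction}

This paper asks how much of the recursive structure of $1$-Sperner hypergraphs survives when the number $1$ in their definition is replaced by an arbitrary positive integer. We recall the relevant notions and earlier results before stating our answer.

\subsection{Background}

A \emph{hypergraph} $\cH=(V,E)$ consists of a finite set $V$ of vertices and a set $E$ of subsets of $V$, the hyperedges. Its \emph{order} is $n=|V|$ and its \emph{size} is $m=|E|$. The \emph{skew distance} of two sets $e$ and $f$ is $\min\{|e\setminus f|,|f\setminus e|\}$.

\bigskip
\noindent{\bf $1$-Sperner hypergraphs.}
Boros, Gurvich, and Milani\v c~\cite{BGM} call a hypergraph \emph{$k$-Sperner} if all skew distances between distinct hyperedges lie in $\{1,\ldots,k\}$. Their main result concerns $k=1$ and the following operation. Let $\cH_1=(V_1,E_1)$ and $\cH_2=(V_2,E_2)$ be vertex-disjoint and let $z$ be a new vertex. The \emph{gluing} $\cH_1\odot\cH_2$ has vertex set $V_1\cup V_2\cup\{z\}$, and its hyperedges are the sets $\{z\}\cup e$ with $e\in E_1$ and the sets $V_1\cup e$ with $e\in E_2$.

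\begin{theorem}[Boros, Gurvich, and Milani\v c~\cite{BGM}]\label{thm:BGM}
A $1$-Sperner hypergraph with a nonempty vertex set is a gluing of two $1$-Sperner hypergraphs.
\end{theorem}

They deduced that $m\le n$ when $n\ge 1$, and that $m\ge n/2+1$ when $n\ge2$ and there are no universal, isolated, or twin vertices. Applications to graphs appear in~\cite{BGM2}. They also remarked that a useful decomposition should not be expected for $k$-Sperner hypergraphs with $k\ge2$, since every graph is $2$-Sperner.

\bigskip
\noindent{\bf $L$-close Sperner hypergraphs.}
For a set $L$ of positive integers, Nagy and Patk\'os~\cite{NP} call a hypergraph \emph{$L$-close Sperner} if all its skew distances lie in $L$. They proved the following.

\begin{theorem}[Nagy and Patk\'os~\cite{NP}]\label{thm:NP}
An $L$-close Sperner hypergraph of order $n\ge1$ has size at most $\sum_{i=0}^{|L|}\binom ni$. If $|L|=1$, then its size is at most $n$.
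\end{theorem}

For $L=\{k\}$ with $k\ge 2$, their examples of equality are the projective planes of order $k$, which give one value of $n$ for each prime power $k$. Xu and Yip~\cite{XY} improved the bound for $L=\{1,\ldots,k\}$ when $(n+1)/3\le k\le n/2$. These works bound the size, and we know of no earlier extension of Theorem~\ref{thm:BGM} to larger skew distances.

\bigskip
\noindent{\bf Equidistant codes.}
If all hyperedges have the same size and all skew distances equal $k$, then the characteristic vectors form a binary code in which every two words are at Hamming distance $2k$. Deza~\cite{Deza} proved that such a code with more than $k^2+k+2$ words is trivial: in each coordinate, all words but at most one agree. This forces $m\le n/k$. More generally, suppose that \emph{both} differences of any two hyperedges must lie in a fixed set $L$. Ge, Xu, and Zhao~\cite{GXZ} showed that, for large $n$, the maximum size is then smaller than $\binom{n}{|L|}$ by a constant factor unless $L=\{1,\ldots,|L|\}$.

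\subsection{The main definition}

\begin{definition}
For a positive integer $k$, a hypergraph is \emph{exactly $k$-Sperner} if it is $\{k\}$-close Sperner, that is, if every two distinct hyperedges are at skew distance $k$.
\end{definition}

For $k=1$ these are the $1$-Sperner hypergraphs. We describe their structure by means of a \emph{size ordering}, which is a list $(e_1,\ldots,e_m)$ of the hyperedges with $|e_1|\le\cdots\le|e_m|$. A vertex has a \emph{descent at $c$} if it lies in $e_c\setminus e_{c+1}$, and an \emph{ascent at $c$} if it lies in $e_{c+1}\setminus e_c$. So a descent is a $1$ directly above a $0$ in a column of the incidence matrix.

\subsection{Our results}

\noindent{\bf The decomposition theorem.}
In any size ordering of an exactly $k$-Sperner hypergraph, every vertex has at most $2k-1$ descents. Each vertex therefore splits the list into at most $4k$ intervals, which alternately contain it and avoid it. Moreover, every vertex has at most one descent if and only if the list is a superposition of a chain and $k$ iterated gluings; see Theorem~\ref{thm:main}. The case $k=1$ gives Theorem~\ref{thm:BGM}, with a new proof that produces the whole decomposition at once.

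\bigskip
\noindent{\bf Sharpness.}
The bound $2k-1$ is attained for every $k$, by a hypergraph with only one size ordering; see Theorem~\ref{thm:sharp}. If $|L|\ge2$, then the number of descents in $L$-close Sperner hypergraphs is unbounded; see Proposition~\ref{prop:two}. Thus we determine the largest possible number of descents for every $L$.

\bigskip
\noindent{\bf Applications.}
\begin{enumerate}[a)]
\item For $n\ge5\cdot2^{k-1}$, the maximum size of an exactly $k$-Sperner hypergraph of order $n$ is greater than $n-3\cdot2^{k-1}$; see Corollary~\ref{cor:max}. Hence the bound $m\le n$ of Theorem~\ref{thm:NP} is sharp up to an additive constant for every $k$. The factor $1/k$ of the uniform case disappears.
\item Every $k$-Sperner hypergraph with a hyperedge and without universal, isolated, and twin vertices has $m\ge n/(k+1)+1$. Equality holds for some exactly $k$-Sperner hypergraph of each size $m\ge3k+1$; see Proposition~\ref{prop:lower}.
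\item For fixed $k$, exactly $k$-Sperner hypergraphs can be recognized in linear time; see Theorem~\ref{thm:algorithm}.
\end{enumerate}

We leave two questions open. For fixed $k\ge2$, we do not know whether $m=n$ is possible for infinitely many $n$. Nor do we settle the question raised in~\cite{NP} of whether every $k$-Sperner hypergraph of order $n\ge2k$ has size at most $\binom nk$.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:def} sets up the operations we use. Section~\ref{sec:main} proves the decomposition theorem and Section~\ref{sec:sharp} shows that it is best possible. Section~\ref{sec:app} contains the applications.

\section{Definitions and operations on sequences}\label{sec:def}

For integers $a<b$ we write $(a,b]=\{a+1,\ldots,b\}$. The symbol $[P]$ equals $1$ if the statement $P$ holds and $0$ otherwise.

It is convenient to drop the condition on sizes. For $k\ge0$, a \emph{$k$-sequence} on $V$ is a sequence $(e_1,\ldots,e_m)$ of subsets of $V$ such that $|e_i\setminus e_j|=k$ whenever $i<j$. A $0$-sequence is a \emph{chain} $e_1\subseteq\cdots\subseteq e_m$. Descents and ascents are defined for any sequence of sets as above.

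\begin{observation}\label{obs:order}
Let $k\ge1$ and fix a size ordering of $\cH$. Then $\cH$ is exactly $k$-Sperner if and only if this ordering is a $k$-sequence.
\end{observation}

\begin{proof}
For $i<j$ we have $|e_j\setminus e_i|-|e_i\setminus e_j|=|e_j|-|e_i|\ge0$, so the skew distance is $|e_i\setminus e_j|$.
\end{proof}

\subsection{Adding vertices without descents}

A vertex without descents lies in no set $e_i\setminus e_j$ with $i<j$. Adding or deleting such a vertex therefore preserves the property of being a $k$-sequence. In a $k$-sequence, exactly $k$ vertices have a descent at $c$, so
\begin{equation}\label{eq:increment}
|e_{c+1}|-|e_c|=(\text{number of vertices with an ascent at }c)-k .
\end{equation}

\begin{observation}\label{obs:padding}
For $k\ge1$, every $k$-sequence can be turned into the unique size ordering of an exactly $k$-Sperner hypergraph by adding vertices without descents.
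\end{observation}

\begin{proof}
For each $c\in\{1,\ldots,m-1\}$, add $k+1$ new vertices that lie precisely in the sets $e_i$ with $i>c$. By~\eqref{eq:increment} the sizes become strictly increasing. Now apply Observation~\ref{obs:order}.
\end{proof}

\subsection{Gluing and superposition}

Suppose that a vertex $v$ has exactly one descent, at $c$. Then there are unique integers $l,r$ with $0\le l<c<r\le m$ such that
\[
v\in e_i\quad\Longleftrightarrow\quad l<i\le c\ \text{ or }\ i>r .
\]
We call $(l,c,r)$ the \emph{type} of $v$, the interval $(l,r]$ its \emph{span}, and $(l,c]$ and $(c,r]$ its two \emph{parts}. For $i<j$,
\begin{equation}\label{eq:rectangle}
v\in e_i\setminus e_j\quad\Longleftrightarrow\quad l<i\le c<j\le r .
\end{equation}

\begin{definition}
The one-term sequence $(\emptyset)$ is a \emph{gluing sequence} on the empty vertex set. If $(a_1,\ldots,a_p)$ and $(b_1,\ldots,b_q)$ are gluing sequences on disjoint sets $V_1$ and $V_2$, and $z$ is a new vertex, then
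\[
(\{z\}\cup a_1,\ldots,\{z\}\cup a_p,\;V_1\cup b_1,\ldots,V_1\cup b_q)
\]
is a gluing sequence on $V_1\cup V_2\cup\{z\}$.
\end{definition}

Gluing sequences correspond to binary trees. Define a \emph{tree} on an interval $(l,r]$ recursively. If $r-l=1$, it is the empty set. Otherwise it consists of a triple $(l,c,r)$ with $l<c<r$, a tree on $(l,c]$, and a tree on $(c,r]$.

\begin{lemma}\label{lem:tree}
A sequence of $m$ sets is a gluing sequence if and only if every vertex has exactly one descent and the types are distinct and form a tree on $(0,m]$. Every gluing sequence is a $1$-sequence.
\end{lemma}

\begin{proof}
In the gluing step, $z$ receives the type $(0,p,p+q)$, the vertices of $V_1$ keep their types, and the types of the vertices of $V_2$ are shifted by $p$ in each coordinate. Since the types determine the sequence, both directions follow by induction on $m$. For each pair $i<j$, a tree contains exactly one triple with $l<i\le c<j\le r$. By~\eqref{eq:rectangle}, this proves the last assertion.
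\end{proof}

The \emph{trace} of $(e_1,\ldots,e_m)$ on a set $U\subseteq V$ is the sequence $(e_1\cap U,\ldots,e_m\cap U)$.

\begin{definition}
A sequence on $V$ is a \emph{superposition of a chain and $k$ gluing sequences} if $V$ is a disjoint union $U_0\cup U_1\cup\cdots\cup U_k$ such that the trace on $U_0$ is a chain and the traces on $U_1,\ldots,U_k$ are gluing sequences.
\end{definition}

By Lemma~\ref{lem:tree}, such a superposition is a $k$-sequence in which every vertex has at most one descent.

\section{Decomposition theorem}\label{sec:main}

The proof rests on the following identity. It is an oriented analogue of the calculation behind the hypermetric inequalities for cuts; see~\cite{DL}. The idea of bounding one column of an equidistant code by a quadratic count over all columns is due to Deza~\cite{Deza}.

\begin{lemma}\label{lem:identity}
Let $(e_1,\ldots,e_m)$ be a $k$-sequence on $V$ and let $1\le i_1<\cdots<i_{2d}\le m$. For $v\in V$ put $s(v)=\sum_{a=1}^{2d}(-1)^{a+1}[v\in e_{i_a}]$. Then
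\[
\sum_{v\in V}\frac{s(v)\bigl(s(v)+1\bigr)}{2}=kd .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon_a=(-1)^{a+1}$. For each $a$,
\begin{equation}\label{eq:signs}
\sum_{b=a+1}^{2d}(-\varepsilon_a\varepsilon_b)=[a\text{ is odd}],
\end{equation}
since the $2d-a$ terms alternate in sign and begin with $+1$.

Fix $v$ and write $p_a=[v\in e_{i_a}]$. Let $P$ and $Q$ be the sums of $p_a$ over odd and even $a$, respectively. Then $s(v)=P-Q$ and $s(v)^2=P+Q+2\sum_{a<b}\varepsilon_a\varepsilon_bp_ap_b$. Using~\eqref{eq:signs}, we get
\[
\sum_{a<b}(-\varepsilon_a\varepsilon_b)\,p_a(1-p_b)
=P+\frac{s(v)^2-P-Q}{2}=\frac{s(v)^2+s(v)}{2}.
\]
Now sum over $v$. For $a<b$, the sum of $p_a(1-p_b)$ is $|e_{i_a}\setminus e_{i_b}|=k$. By~\eqref{eq:signs} again, the left-hand side sums to $kd$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and let $(e_1,\ldots,e_m)$ be a $k$-sequence, for instance a size ordering of an exactly $k$-Sperner hypergraph. Then:
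\begin{enumerate}[(i)]
\item Every vertex has at most $2k-1$ descents.
\item Every vertex has at most one descent if and only if the sequence is a superposition of a chain and $k$ gluing sequences.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $x$ have descents at $c_1<\cdots<c_d$, with $d\ge1$. A vertex cannot have descents at two consecutive positions, so
\[
c_1<c_1+1<c_2<c_2+1<\cdots<c_d<c_d+1 .
\]
Apply Lemma~\ref{lem:identity} to these $2d$ indices. We have $s(x)=d$, and every term of the sum is nonnegative because $s(v)$ is an integer. Hence $d(d+1)/2\le kd$, that is, $d\le2k-1$.

\smallskip
(ii) The `if' direction was noted in Section~\ref{sec:def}. We prove the converse by induction on $k$. It holds trivially for $k=0$ and for $m\le1$, so let $k\ge1$ and $m\ge2$.

For $0\le i<j\le m+1$, let $N(i,j)$ be the number of vertices that have a descent and whose type satisfies $l<i\le c<j\le r$. By~\eqref{eq:rectangle},
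\[
N(i,j)=k\,[i\ge1]\,[j\le m].
\]
Let $0\le a<b\le m$ with $b-a\ge2$, and consider
\[
\Delta=N(a+1,b)-N(a,b)-N(a+1,b+1)+N(a,b+1).
\]
The formula for $N$ gives $\Delta=k\,[a=0]\,[b=m]$. On the other hand, a vertex of type $(l,c,r)$ contributes to $\Delta$ the amount
\[
\bigl([a=l]-[a=c]\bigr)\bigl([b=r]-[b=c]\bigr).
\]
This is $1$ if $(a,b]$ is its span, $-1$ if $(a,b]$ is one of its parts, and $0$ otherwise. We conclude that $k$ vertices have span $(0,m]$. We also conclude that any other interval of length at least $2$ is the span of as many vertices as have it as a part.

Choose a vertex with span $(0,m]$. Whenever a chosen vertex has a part of length at least $2$, choose a vertex with that part as its span; one exists by the previous paragraph. The chosen vertices have distinct spans, and their types form a tree on $(0,m]$. Let $U_k$ be the set of chosen vertices. By Lemma~\ref{lem:tree}, the trace on $U_k$ is a gluing sequence, and hence a $1$-sequence. The trace on $V\setminus U_k$ is then a $(k-1)$-sequence in which every vertex has at most one descent, and the induction hypothesis applies to it.
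\end{proof}

\begin{corollary}\label{cor:one}
Every $1$-sequence is a superposition of a chain and one gluing sequence.
\end{corollary}

\begin{proof}
For $k=1$, part (i) of Theorem~\ref{thm:main} supplies the hypothesis of part (ii).
\end{proof}

Theorem~\ref{thm:BGM} follows. Take a size ordering of a $1$-Sperner hypergraph with $m\ge2$, and let $z$ be the vertex of type $(0,c,m)$ given by Corollary~\ref{cor:one}. Then $e_i\setminus e_j=\{z\}$ for all $i\le c<j$. So the set $V_1=(e_1\cup\cdots\cup e_c)\setminus\{z\}$ is contained in each $e_j$ with $j>c$. The hypergraph is therefore a gluing at $z$, with $V_2=V\setminus(V_1\cup\{z\})$. The two constituents inherit their set differences, so they are $1$-Sperner. If $m\le1$, then any vertex $z$ is isolated or universal, and it can be glued with one constituent equal to $(\emptyset,\emptyset)$.

\section{Sharpness of the decomposition theorem}\label{sec:sharp}

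When a symmetric $(4k-1,2k-1,k-1)$-design exists, its blocks show that Theorem~\ref{thm:main}(i) is sharp. Indeed, they form a uniform exactly $k$-Sperner hypergraph, and they can be listed so that a given point alternates. The existence of these designs for all $k$ is equivalent to the Hadamard conjecture. By allowing hyperedges of different sizes, we obtain examples unconditionally.

\begin{theorem}\label{thm:sharp}
For every $k\ge1$ there is an exactly $k$-Sperner hypergraph with $4k-2$ hyperedges and a unique size ordering, in which some vertex has $2k-1$ descents.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:padding}, it suffices to construct a $k$-sequence of length $4k-2$ with such a vertex. We index it as $(e_0,\ldots,e_M)$, where $M=4k-3$. For $0\le i\le M$ put $G_i=\fl{(i+2)/4}$ and $F_i=k-G_i$. The vertices are the following.
\begin{itemize}
\item One vertex $x$, which lies in $e_h$ if and only if $h$ is even.
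\item For $0\le i\le M$ and $1\le t\le F_i-1$, a vertex $u_{i,t}$, which lies in $e_h$ if and only if $h=i$ or $h>i+4t$.
\item For $0\le j\le M$ and $1\le t\le G_j$, a vertex $v_{j,t}$, which lies in $e_h$ if and only if $h\ge j-4t+2$ and $h\ne j$.
\item For $1\le t\le k-1$, a vertex $w_t$, which lies in $e_h$ if and only if $h<4t$.
\end{itemize}
The vertex $x$ has descents at $0,2,\ldots,4k-4$, which is $2k-1$ in all. Fix $0\le i<j\le M$ and put $\delta=j-i$. We count the vertices of $e_i\setminus e_j$.

The $u$-vertices in $e_i\setminus e_j$ are the $u_{i,t}$ with $4t\ge\delta$. Since
\[
\ce{\delta/4}\le\ce{(M-i)/4}=k-\fl{(i+3)/4}\le F_i,
\]
there are $F_i-\ce{\delta/4}$ of them. The $v$-vertices in $e_i\setminus e_j$ are the $v_{j,t}$ with $4t-2\ge\delta$, that is, with $t>\fl{(\delta+1)/4}$. Since $\delta\le j$, there are $G_j-\fl{(\delta+1)/4}$ of them. The number of $w$-vertices in $e_i\setminus e_j$ is $\fl{j/4}-\fl{i/4}$.

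We add these three numbers, using the identity $\fl{y/4}+\fl{(y+2)/4}=\fl{y/2}$ for $y=i$, $y=j$, and $y=\delta+1$. The total is
\[
k+\fl{j/2}-\fl{i/2}-\fl{(j-i+1)/2}=k-[i\text{ is even and }j\text{ is odd}].
\]
Finally, $x\in e_i\setminus e_j$ precisely when $i$ is even and $j$ is odd. Hence $|e_i\setminus e_j|=k$.
\end{proof}

The assumption of a single skew distance cannot be relaxed.

\begin{proposition}\label{prop:two}
Let $L$ contain two positive integers $a<b$. For every $m$ there is an $L$-close Sperner hypergraph of size $m$ with a unique size ordering, in which some vertex has $\fl{m/2}$ descents.
\end{proposition}

\begin{proof}
Take pairwise disjoint sets $P_1,\ldots,P_m,X,C$ with $|P_i|=a$ and $|X|=b-a$, together with a chain $C_1\subset\cdots\subset C_m=C$ satisfying $|C_i|=ib$. Let $e_i=P_i\cup C_i\cup X$ for odd $i$, and $e_i=P_i\cup C_i$ for even $i$. The sizes increase strictly. For $i<j$, the set $e_i\setminus e_j$ is $P_i$ or $P_i\cup X$, so it has $a$ or $b$ elements. Each vertex of $X$ has $\fl{m/2}$ descents.
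\end{proof}

\section{Applications}\label{sec:app}

\subsection{Bounds on the size}

A superposition of a chain and $k$ gluing sequences has $n\ge k(m-1)$. In view of Deza's theorem, one might expect a similar inequality for all large exactly $k$-Sperner hypergraphs. We show that vertices with several descents bring $n$ down to $m+O_k(1)$.

\begin{example}\label{ex:two}
Let $s\ge3$, and take vertices $z,x_1,\ldots,x_s,y_1,\ldots,y_s$. Put $Y=\{y_1,\ldots,y_s\}$ and
\[
f_i=\{z,x_i,y_i\},\qquad g_i=\{x_i\}\cup(Y\setminus\{y_i\})\qquad(1\le i\le s).
\]
Two sets $f_i$ are at skew distance $2$, and so are two sets $g_i$. Also, $f_i\setminus g_j$ equals $\{z,x_i\}$ for $i\ne j$ and $\{z,y_i\}$ for $i=j$. So this hypergraph is exactly $2$-Sperner, with $m=2s$ and $n=2s+1$.
\end{example}

The general construction repeats the step
\begin{equation}\label{eq:double}
A\ \longmapsto\ \begin{pmatrix}I&A\\A&J-I\end{pmatrix}
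\end{equation}
on symmetric $0$--$1$ matrices, where $J$ is the all-ones matrix. This is a $0$--$1$ counterpart of the recursion for signed hypercube matrices used by Huang~\cite{Huang}.

\begin{theorem}\label{thm:doubling}
For all $k\ge1$ and $s\ge3$ there is an exactly $k$-Sperner hypergraph of size $m=2^{k-1}s$ and order $n=m+2^k-k-1$.
\end{theorem}

\begin{proof}
Fix $s$. By induction on $k$, we construct a $k$-sequence $(e_1,\ldots,e_m)$ with these values of $m$ and $n$, and with two further properties:
\begin{enumerate}[(a)]
\item there are distinct vertices $c_1,\ldots,c_m$ such that $c_j\in e_i$ if and only if $c_i\in e_j$;
\item $|e_1|\le\cdots\le|e_m|$ and $|e_m|-|e_1|\le n-k-2$.
\end{enumerate}
By (b) and Observation~\ref{obs:order}, this proves the theorem. For $k=1$, take $e_i=\{c_i\}$ for $1\le i\le s$. Property (b) holds because $s\ge3$.

Suppose that the sequence for $k$ is given, on the vertex set $V$. Take two disjoint copies $V'$ and $V''$ of $V$, marking copies of vertices and subsets by primes. Take also a set $Z$ of $k$ new vertices. For $1\le i\le m$ put
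\[
f_i=\{c_i'\}\cup e_i''\cup Z,\qquad g_i=e_i'\cup\bigl(V''\setminus\{c_i''\}\bigr),
\]
and consider the sequence $(f_1,\ldots,f_m,g_1,\ldots,g_m)$. It has $2m$ terms and $2n+k=2m+2^{k+1}-(k+1)-1$ vertices, as required.

For $i<j$, the sets
\[
f_i\setminus f_j=\{c_i'\}\cup(e_i\setminus e_j)''\qquad\text{and}\qquad g_i\setminus g_j=(e_i\setminus e_j)'\cup\{c_j''\}
\]
have $k+1$ elements each. For any $i$ and $j$, the set $f_i\setminus g_j$ consists of $Z$, of $c_i'$ if $c_i\notin e_j$, and of $c_j''$ if $c_j\in e_i$. By (a), exactly one of these two conditions holds. So we have a $(k+1)$-sequence.

Let $A$ be the symmetric matrix with entries $[c_j\in e_i]$. On the columns $c_1',\ldots,c_m',c_1'',\ldots,c_m''$, the incidence matrix of the new sequence is the matrix in~\eqref{eq:double}. It is symmetric, which gives (a).

For (b), note that $|f_i|=|e_i|+k+1$ and $|g_i|=|e_i|+n-1$. Both are nondecreasing in $i$, and $|f_m|\le|g_1|$ is equivalent to $|e_m|-|e_1|\le n-k-2$. Finally,
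\[
|g_m|-|f_1|=|e_m|-|e_1|+n-k-2\le2(n-k-2)\le(2n+k)-(k+1)-2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:max}
Let $k\ge1$ and $n\ge5\cdot2^{k-1}$. The maximum size $m$ of an exactly $k$-Sperner hypergraph of order $n$ satisfies
\[
n-3\cdot2^{k-1}<m\le n .
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:NP}. For the lower bound, let $s=\fl{(n-2^k+k+1)/2^{k-1}}$, so that $s\ge3$. Apply Theorem~\ref{thm:doubling} and add isolated vertices to reach order $n$. The size is $2^{k-1}s>n-2^k-2^{k-1}$.
\end{proof}

We turn to lower bounds. A vertex is \emph{universal} if it lies in every hyperedge and \emph{isolated} if it lies in none. Two vertices are \emph{twins} if they lie in the same hyperedges. The case $k=1$ of the next inequality is from~\cite{BGM}.

\begin{proposition}\label{prop:lower}
Let $\cH$ be a $k$-Sperner hypergraph of order $n$ and size $m\ge1$, without universal, isolated, and twin vertices. Then $n\le(k+1)(m-1)$. For every $k\ge1$ and $m\ge3k+1$, equality is attained by an exactly $k$-Sperner hypergraph.
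\end{proposition}

\begin{proof}
Fix a size ordering. At each of the $m-1$ positions, at most $k$ vertices have a descent. A vertex without descents lies precisely in the sets $e_i$ with $i>c$, for some $c\in\{1,\ldots,m-1\}$. Since there are no twins, each $c$ accounts for at most one such vertex. This proves the inequality.

Now let $m\ge3k+1$. For $1\le t\le k$ put $q_t=3t-1$, and let $T_t$ be the tree on $(0,m]$ consisting of the triples
\[
(0,q_t,m),\qquad(i,i+1,q_t)\ \text{ for }0\le i\le q_t-2,\qquad(q_t,j-1,j)\ \text{ for }q_t+2\le j\le m .
\]
The numbers $q_t$ are at least $2$ and differ by at least $3$, so no triple belongs to two of these trees. Superpose the $k$ corresponding gluing sequences and the chain that has one vertex with an ascent at each position. We get a $k$-sequence on $(k+1)(m-1)$ vertices without universal, isolated, and twin vertices.

It remains to check that the sizes are nondecreasing. Fix a position $c$. Each tree has one triple $(l,c,r)$ with middle entry $c$. If $r-l>2$, then $(l,c]$ or $(c,r]$ is the span of another vertex of that tree, and that vertex has an ascent at $c$. In $T_t$, the case $r-l=2$ occurs only for $c=q_t\pm1$, so it occurs in at most one of the trees. Together with the chain vertex, at least $k$ vertices have an ascent at $c$. By~\eqref{eq:increment}, $|e_{c+1}|\ge|e_c|$.
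\end{proof}

\subsection{Recognition}

For a sequence $(e_1,\ldots,e_m)$, let $\chi_i\in\{0,1\}^V$ be the characteristic vector of $e_i$ and put $D_c=\chi_{c+1}-\chi_c$. The coordinate of $D_c$ at $v$ is $1$, $-1$, or $0$ according as $v$ has an ascent, a descent, or neither at $c$.

\begin{lemma}\label{lem:local}
The sequence is a $k$-sequence if and only if all of the following hold:
\begin{enumerate}[(a)]
\item $|e_c\setminus e_{c+1}|=k$ for $1\le c\le m-1$;
\item $D_c\cdot D_{c+1}=-k$ for $1\le c\le m-2$;
\item $D_c\cdot D_{c'}=0$ for $1\le c$ and $c+2\le c'\le m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N(i,j)=|e_i\setminus e_j|$, so that $N(i,i)=0$ and $\chi_i\cdot\chi_j=|e_i|-N(i,j)$. For $c<c'$ this gives
\[
D_c\cdot D_{c'}=N(c,c'+1)-N(c,c')-N(c+1,c'+1)+N(c+1,c') .
\]
A $k$-sequence therefore satisfies (a)--(c). Conversely, (a) says that $N(i,j)=k$ for $j-i=1$. By (b), (c), and the displayed formula with $(c,c')=(i,j-1)$, the same holds for all $i<j$, by induction on $j-i$.
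\end{proof}

Theorem~\ref{thm:main} makes these conditions fast to check. Assume that $V=\{1,\ldots,n\}$ and that each hyperedge is given as a list, and let $\|\cH\|=n+m+\sum_{e\in E}|e|$.

\begin{theorem}\label{thm:algorithm}
Whether a given hypergraph $\cH$ is exactly $k$-Sperner can be decided in time $O(\|\cH\|+k^2n)$.
\end{theorem}

\begin{proof}
Bucket sort the hyperedges by size. By comparing consecutive hyperedges, list the ascents and descents of each vertex and check condition (a) of Lemma~\ref{lem:local}. This takes time $O(\|\cH\|)$. Reject if some vertex has more than $2k-1$ descents, which is correct by Theorem~\ref{thm:main}(i).

Otherwise, each vertex has a nonzero coordinate in at most $4k-1$ of the vectors $D_c$. All the products $D_c\cdot D_{c'}$ with $c<c'$ together thus involve only $O(k^2n)$ nonzero terms. Generate these terms, radix sort them by $(c,c')$, and add them up, in time $O(k^2n+m)$. Accept if and only if conditions (b) and (c) hold. Correctness follows from Observation~\ref{obs:order} and Lemma~\ref{lem:local}.
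\end{proof}

For $k=1$, the same computation returns the type of every vertex that has a descent. By Corollary~\ref{cor:one}, these types form the tree of gluings, so the entire decomposition is found in linear time. The procedure in~\cite{BGM} takes time $O(n^2m)$ to find one gluing.

\end{document}
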